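# Simple connectedness of punctured Banach–Colmez spaces via a norm map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fargues' theorem that $\mathbf B^{\varphi=\pi^d}\setminus\{0\}$ is simply connected over $\overline{\mathbb F}_q$. The proof works for every nonarchimedean local field and every $d\ge2$. The norm from the unramified extension of degree $d$ covers this space by a punctured formal polydisc, and sections of finite étale covers descend along the norm by Hilbert's Theorem 90. No purity theorem is used.

## 1. Introduction

Let $E$ be a nonarchimedean local field with uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Put $k=\overline{\mathbb F}_q$. For a perfectoid space $S$ over $k$, let $Y_S/\varphi^{\mathbb Z}$ be the relative Fargues–Fontaine curve, and put $\mathbf B(S)=\mathcal O(Y_S)$. The notation "$\setminus\{0\}$" denotes the subsheaf of sections that are nonzero at every geometric point of $S$.

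**Theorem.** *Let $d\ge2$ and $V=\mathbf B^{\varphi=\pi^d}\setminus\{0\}$. Every finite étale morphism $U\to V$ is a finite disjoint union of copies of $V$. In particular, every finite étale cover of $V$ has a section.*

The space $V$ is the fibre of the Abel–Jacobi map in degree $d$. The theorem is the key to Fargues' geometric proof of local class field theory.

### Previous results

Fargues [F] proved the theorem for $d\ge2$ in equal characteristic and for $d\ge3$ when $E/\mathbb Q_p$ is finite. (References to [F] are to the arXiv version.) I know of no other written proof.

In equal characteristic, $V$ is a punctured formal polydisc. Fargues algebraizes its covers using formal models and Grothendieck's existence theorem, and then applies Zariski–Nagata purity [F, §6].

In mixed characteristic he uses that result together with a much longer argument, which extends a cover across the origin [F, §7]. He changes base to a perfectoid field, presents the Banach–Colmez space as a quotient of a ball, untilts, proves a purity theorem for rigid spaces, and descends back to $k$. The rigid purity theorem rests on Lütkebohmert's extension theorem for vector bundles, which requires $d\ge3$.

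The last remark of [F] reports that Gabber can prove the required purity in dimension two, which would give $d=2$. No proof is included there. The theorem is quoted for $d>2$ in [FS, §II.3] and for $d\ge2$ in the introduction of [CH].

### What is new

We never extend a cover across the origin of $\mathbf B^{\varphi=\pi^d}$. Instead we use the norm map
$$
N:\ W=\mathbf B^{\varphi^d=\pi^d}\setminus\{0\}\longrightarrow V,\qquad N(w)=w\,\varphi(w)\cdots\varphi^{d-1}(w).
$$
In either characteristic, $W$ is a punctured formal polydisc. The proof has three steps.

1. The space $W$ is simply connected (§3). We deduce this from Serre's theorems on $\mathbb P^{d-1}_k$, using Frobenius.
2. The map $N$ is surjective for the v-topology (§4).
3. Every lift of $N$ to a finite étale cover of $V$ is constant on the fibres of $N$ (§5).

Steps 2 and 3 are the main new point. They replace all of [F, §7], and they prove the case $d=2$ at no extra cost. Step 1 also removes algebraization and Zariski–Nagata purity. We use no result of [F], and we do not use Drinfeld's lemma, the classification of vector bundles on the curve, or class field theory.

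Several techniques are borrowed. The principle that a symmetry with a fixed point cannot permute the sheets of a trivial cover appears in [F, §7.2], where it is credited to SGA 1. The lifting of sections in §3 is the classical argument of [EGA, §5.2]. The use of Frobenius for purity questions is well known; see for example [CST]. The "product of points" in §4 is a standard device [G, Example 1.1].

## 2. Conventions and standard facts

We work with v-sheaves on perfectoid spaces over $k$. The functor $\mathbf B$ is one [FS, §II.2]. A morphism is *finite étale* if its pullback to every perfectoid space is a finite étale morphism of perfectoid spaces. Two sections of such a morphism over a perfectoid space agree on an open and closed subspace.

The letter $C$ denotes a complete algebraically closed nonarchimedean field over $k$. A $C$-point is a map from $\operatorname{Spa}(C,\mathcal O_C)$.

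We use four foundational facts, which also underlie [F]. Let $S=\operatorname{Spa}(R,R^+)$ be affinoid perfectoid with pseudo-uniformizer $\varpi$. Normalize its rank one points by $|\varpi|=q^{-1}$, and let $|\cdot|$ be the resulting spectral norm on $R$. Write $\mathbb W(R^+)$ for the ramified Witt vectors over $\mathcal O_E$; in equal characteristic this ring is $R^+[[\pi]]$.

**(A) Gauss norms** ([FF, Ch. 1], [KL, §5], [FS, §II.1]). The ring $\mathbf B(S)$ is the completion of $\mathbb W(R^+)[1/\pi,1/[\varpi]]$ for the family of norms
$$
\Big|\sum_n[a_n]\pi^n\Big|_r=\sup_n|a_n|^rq^{-n}\qquad(r>0).
$$
It is independent of $R^+$, and $\varphi$ is the $E$-linear automorphism induced by $[a]\mapsto[a^q]$. On $\mathbf B(C)$ these norms are multiplicative, so $\mathbf B(C)$ is a domain.

**(B) Sections of degree one** ([FS, Prop. II.2.2]; see also [FF, Ch. 4]). There is a natural bijection
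$$
\ell:R^{\circ\circ}\xrightarrow{\ \sim\ }\mathbf B(S)^{\varphi=\pi},\qquad \ell(x)=\sum_{m\in\mathbb Z}[x^{q^m}]\pi^{-m}.
$$

**(C) Factorization** ([FF, Thm. 6.2.1]). For $n\ge1$, every nonzero element of $\mathbf B(C)^{\varphi=\pi^n}$ is a product of $n$ elements of $\mathbf B(C)^{\varphi=\pi}$. The factors are unique up to order and multiplication by $E^\times$.

**(D) Adic spaces and diamonds** ([S, Lemma 15.6]). For an analytic adic space $P$ over $k$, let $P^\diamond$ be the sheaf $S\mapsto\operatorname{Hom}_k(S,P)$. Then $P$ and $P^\diamond$ have equivalent categories of finite étale covers.

Fix $d\ge2$. Let $L\subset\mathbb W(k)[1/\pi]$ be the unramified extension of $E$ of degree $d$. Then $\mathbf B$ is an $L$-algebra, and $\varphi|_L$ generates $\operatorname{Gal}(L/E)$. Replacing $E$ by $L$ leaves $\mathbf B$ and $\pi$ unchanged and replaces $\varphi$ by $\varphi^d$. So (B) and (C) also hold with $(L,\varphi^d,q^d)$ in place of $(E,\varphi,q)$.

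The only arithmetic facts we need about $L/E$ are Hilbert's Theorem 90 and the elementary equality $N_{L/E}(\mathcal O_L^\times)=\mathcal O_E^\times$ [Se, Ch. V, §2].

## 3. The space $W$ is simply connected

Let $\Lambda=k[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak m$, and put
$$
P=\operatorname{Spa}(\Lambda,\Lambda)\setminus\{x_1=\dots=x_d=0\}.
$$
Choose an $E$-basis $e_1^*,\dots,e_d^*$ of $L$ contained in $\mathcal O_L$. Let $e_1,\dots,e_d$ be its dual basis for the trace form.

**Lemma 1.** *The map $(x_1,\dots,x_d)\mapsto w=\sum_ie_i\ell(x_i)$ is an isomorphism $P^\diamond\to W$. Its inverse is determined by*
$$
\ell(x_i)=\sum_{j=0}^{d-1}\pi^{-j}\varphi^j(e_i^*w).\tag{1}
$$

*Proof.* The operator $\pi^{-1}\varphi$ defines a semilinear action of $\operatorname{Gal}(L/E)$ on the $L$-vector space $\mathbf B(S)^{\varphi^d=\pi^d}$. By Galois descent,
$$
\mathbf B(S)^{\varphi^d=\pi^d}=L\otimes_E\mathbf B(S)^{\varphi=\pi}.
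$$
By (B), the given map identifies $(R^{\circ\circ})^d$ with this space. Formula (1) follows from $\operatorname{Tr}(e_i^*e_j)=\delta_{ij}$. Finally, $(R^{\circ\circ})^d$ is the set of $k$-morphisms $S\to\operatorname{Spa}(\Lambda,\Lambda)$, and $w$ vanishes at a geometric point exactly when all the $x_i$ do. ∎

**Proposition 2.** *Every finite étale morphism to $W$ is a finite disjoint union of copies of $W$.*

*Proof.* By Lemma 1 and (D), we may work with $P$. It is the union of the affinoids
$$
P_i=\{|x_j|\le|x_i|\ne0\text{ for all }j\}=\operatorname{Spa}(A_i[1/x_i],A_i),\qquad A_i=k\big[\tfrac{x_1}{x_i},\dots,\tfrac{x_d}{x_i}\big][[x_i]].
$$
Each $P_i$ is a closed polydisc over $k((x_i))$. They have a common point, so $P$ is connected.

Let $g:Q\to P$ be finite étale, with $Q$ connected and nonempty. We must show that $g$ has degree one. Put $M=\mathcal O(Q)$.

*Step 1: finitely many elements of $M$ generate the vector bundle $g_*\mathcal O_Q$.*

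We have $g^{-1}(P_i)=\operatorname{Spa}(A_i'[1/x_i],A_i')$, where $A_i'$ is the integral closure of $A_i$ in a finite étale $A_i[1/x_i]$-algebra. Since $A_i$ is a normal noetherian domain, $A_i'$ is finite over $A_i$.

The reduction maps of the polydiscs $P_i$ glue to a continuous map $\rho:P\to\mathbb P^{d-1}_k$. The preimage of the standard chart $H_i$ is $P_i$. The preimage of a principal open set $D(h)\subset H_i$ is the rational subset $\{|h|=1\}$ of $P_i$.

Let $\mathcal L_n\subset(\rho g)_*\mathcal O_Q$ be the subsheaf that equals $x_i^n(\rho g)_*\mathcal O_Q^+$ on $H_i$. This is well defined because $|x_i|=|x_j|$ on $P_i\cap P_j$.

The ring $A_i'[1/h]$ is integrally closed in $A_i'[1/hx_i]$. So, by the definition of rational localization, $\mathcal L_0(D(h))$ is the $x_i$-adic completion of $A_i'[1/h]$. Hence, for $m\ge n$, the restriction of $\mathcal L_n/\mathcal L_m$ to $H_i$ is the sheaf associated with the module $x_i^nA_i'/x_i^mA_i'$. It follows that $\mathcal F=\mathcal L_0/\mathcal L_1$ is a coherent sheaf on $\mathbb P^{d-1}_k$, and that
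$$
\mathcal L_n/\mathcal L_{n+1}=\mathcal F(n),\qquad \mathcal L_n=\varprojlim_m\mathcal L_n/\mathcal L_m.
$$

By Serre's theorems [H, II.5.17 and III.5.2], there is an $n$ such that $\mathcal F(n)$ is generated by finitely many global sections and $H^1(\mathcal F(m))=0$ for all $m>n$. The vanishing lets us lift these sections successively to each $\mathcal L_n/\mathcal L_m$, and so to sections $v_1,\dots,v_e\in\Gamma(\mathcal L_n)\subset M$. By Nakayama's lemma they generate the $A_i$-module $x_i^nA_i'$ for every $i$. Inverting $x_i$ proves the claim.

*Step 2: $M$ is a finite $\Lambda$-module.*

Let $I\subset\{1,\dots,d\}$ be nonempty. The functions on $P_I=\bigcap_{i\in I}P_i$ are the series $\sum_{\beta\in\mathbb Z^d}c_\beta x^\beta$ with $c_\beta\in k$ such that:

- only the variables indexed by $I$ occur with negative exponents;
- only finitely many terms have total degree below any given bound.

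Since $d\ge2$, a series that is a function on every $P_i$ has no negative exponents. Thus $\mathcal O(P)=\Lambda$.

The trace form of $g_*\mathcal O_Q$ is nondegenerate. By Step 1, the map $a\mapsto(\operatorname{Tr}(av_j))_j$ therefore embeds $M$ in $\Lambda^e$. So $M$ is finite over $\Lambda$.

*Step 3: $M=\Lambda\cdot1$.*

Sorting exponents modulo $p$ shows that every element $a$ of $A=\mathcal O(P_I)$ has a unique expression
$$
a=\sum_{\alpha\in\{0,\dots,p-1\}^d}x^\alpha a_\alpha^p,\qquad a_\alpha\in A.
$$
The same holds in any étale $A$-algebra $A'$, because the relative Frobenius
$$
A\otimes_{\mathrm{Frob},A}A'\to A',\qquad a\otimes b\mapsto ab^p,
$$
is an isomorphism. Apply this to the restrictions of an element $a\in M$ to the sets $g^{-1}(P_I)$. By uniqueness, the $a_\alpha$ glue to elements of $M$. In particular $a\equiv a_0^p\pmod{\mathfrak mM}$.

So Frobenius is surjective on the finite-dimensional $k$-algebra $M/\mathfrak mM$. Since $k$ is perfect, it is also injective. Hence $M/\mathfrak mM$ is reduced, and is a product of copies of $k$.

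Idempotents lift to $M$, because $M$ is finite over the complete local ring $\Lambda$. As $Q$ is connected, we get $M/\mathfrak mM=k$. Nakayama's lemma gives $M=\Lambda\cdot1$.

By Step 1, the section $1$ now generates $g_*\mathcal O_Q$. So $g$ has degree one. ∎

## 4. The norm is a cover

For any $b\in\mathbf B(S)$, put $N(b)=b\,\varphi(b)\cdots\varphi^{d-1}(b)$. The map $N$ is multiplicative, commutes with $\varphi$, and restricts to $N_{L/E}$ on $L$. It sends $\mathbf B^{\varphi^d=\pi^n}$ into $\mathbf B^{\varphi=\pi^n}$. Since $\mathbf B(C)$ is a domain, it defines a morphism $N:W\to V$.

Put $T=\mathbf B^{\varphi^d=\pi}\setminus\{0\}$. For $a\in T(S)$, $u\in L^\times$ and $n\in\mathbb Z$, we have
$$
N(u\,\varphi^n(a))=N(u)\,\pi^nN(a).\tag{2}
$$

**Lemma 3.**

(i) *The map $N:W(C)\to V(C)$ is surjective.*

(ii) *If $w,w'\in W(C)$ have the same norm, then*
$$
w=a_1\cdots a_d,\qquad w'=u\,\varphi^{n_1}(a_1)\cdots\varphi^{n_d}(a_d)
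$$
*for some $a_i\in T(C)$, some $u\in L^\times$ with $N(u)=1$, and some integers $n_i$ with $\sum n_i=0$.*

*Proof.* (i) By (C) for $E$, it suffices to show that each nonzero $t\in\mathbf B(C)^{\varphi=\pi}$ lies in $N(T(C))$. Such a $t$ lies in $W(C)$. So (C) for $L$ gives $t=a_1\cdots a_d$ with $a_i\in T(C)$. Then
$$
N(a_1)\cdots N(a_d)=N(t)=\pi^{d(d-1)/2}t^d.
$$
Uniqueness in (C) for $E$ gives $N(a_1)\in E^\times t$. By (2) and the surjectivity of the norm on units, some $u\,\varphi^n(a_1)$ has norm exactly $t$.

(ii) Factor $w=\prod a_i$ and $w'=\prod a_i'$ with $a_i,a_i'\in T(C)$. By uniqueness for $E$, we may reorder the factors so that $N(a_i')\in E^\times N(a_i)$. This says that
$$
\prod_{j=0}^{d-1}\varphi^j(a_i')\in E^\times\prod_{j=0}^{d-1}\varphi^j(a_i).
$$
By uniqueness for $L$, we get $a_i'\in L^\times\varphi^j(a_i)$ for some $j$. Since $\pi a_i=\varphi^d(a_i)$, we can write $a_i'=u_i\varphi^{n_i}(a_i)$ with $u_i\in\mathcal O_L^\times$ and $n_i\in\mathbb Z$.

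Put $u=\prod u_i$. By (2), $N(u)\pi^{\sum n_i}=1$. As $u$ is a unit, $\sum n_i=0$ and $N(u)=1$. ∎

To pass from points to families, we only need a uniform bound on the preimages.

**Proposition 4.** *The morphism $N:W\to V$ is an epimorphism of v-sheaves.*

*Proof.* Write $\|\cdot\|=|\cdot|_1$. Let $w\in W(C)$ have coordinates $x_1,\dots,x_d$ as in Lemma 1. Then $w$ lies in the closure of $\mathbb W(\mathcal O_C)[1/\pi]$ in $\mathbf B(C)$. On this $\varphi$-stable subring, (A) gives $\|\varphi(b)\|=|b|_q\le\|b\|$. Hence
$$
\|w\|\ge\|\varphi(w)\|\ge\dots\ge\|\varphi^d(w)\|=q^{-d}\|w\|.
$$
By multiplicativity, $\|w\|\le q^d\|N(w)\|^{1/d}$. Combining this with the formula for $\ell$ and with (1), we get for every $m\in\mathbb Z$
$$
q^m|x_i|^{q^m}\le\|\ell(x_i)\|\le q^d\|w\|\le q^{2d}\|N(w)\|^{1/d}.\tag{3}
$$

Now let $S=\operatorname{Spa}(R,R^+)$ and $f\in V(S)$. For each $y\in S$, choose a geometric point $\operatorname{Spa}(C_y,C_y^+)\to S$ whose image contains $y$. Put
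$$
R'^+=\prod_yC_y^+,\qquad R'=R'^+[1/\varpi],\qquad S'=\operatorname{Spa}(R',R'^+).
$$
Thus $R'$ is the perfect Banach ring of bounded families, with the supremum norm. The map $S'\to S$ is a surjection of affinoid perfectoid spaces, so it is a v-cover.

Each Gauss norm on $\mathbf B(S')$ is the supremum of the corresponding norms on the $\mathbf B(C_y)$. This is clear on the dense subring in (A), and it extends by continuity. So the map $\mathbf B(S')\to\prod_y\mathbf B(C_y)$ is injective.

By Lemma 3(i), choose $w_y\in W(C_y)$ whose norm is the image $f_y$ of $f$. Let $x_{i,y}$ be its coordinates. Fix $m\ge0$ with $q^{2d}\|f\|^{1/d}\le q^{m-1}$. Since $\|f_y\|\le\|f\|$, inequality (3) gives $|x_{i,y}|^{q^m}\le q^{-1}$ for all $i$ and $y$.

Hence each $x_i=(x_{i,y})_y$ is a topologically nilpotent element of $R'$, and $w=\sum_ie_i\ell(x_i)$ is defined in $\mathbf B(S')^{\varphi^d=\pi^d}$. By the injectivity above, $N(w)=f|_{S'}$. Since $f$ is nonzero at every geometric point, so is $w$. Thus $w\in W(S')$ lifts $f$. ∎

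## 5. Sections descend along the norm

**Proposition 5.** *Let $U\to V$ be finite étale, and let $s:W\to U$ be a lift of $N$. Then $s=\bar s\circ N$ for a section $\bar s:V\to U$.*

*Proof.* Let $a,b\in T(C)$, let $c\in\mathbf B(C)^{\varphi^d=\pi^{d-2}}$ be nonzero, and let $u\in L^\times$ have norm $1$. We claim that
$$
s(abc)=s\big(u\,\varphi(a)\,\varphi^{-1}(b)\,c\big).\tag{4}
$$

Fix $a$, $c$ and $u$, and let $b$ vary in $T_C=T\times\operatorname{Spa}(C,\mathcal O_C)$. By (B) for $L$, this is the perfectoid punctured open unit disc over $C$, so it is connected. Consider the two morphisms $T_C\to W$ given by
$$
b\longmapsto abc,\qquad b\longmapsto u\,\varphi(a)\,\varphi^{-1}(b)\,c.
$$
By (2), they have the same composite with $N$. Their composites with $s$ are therefore two sections of one finite étale cover of $T_C$.

By Hilbert's Theorem 90, $u=\varphi(\lambda)/\lambda$ for some $\lambda\in L^\times$. The two morphisms agree at the point $b=\varphi(\lambda a)$, because there
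$$
u\,\varphi(a)\,\varphi^{-1}(b)=\frac{\varphi(\lambda)}{\lambda}\,\varphi(a)\,\lambda a=ab.
$$
So the two sections agree at one point of the connected space $T_C$, and hence everywhere. This proves (4).

We draw two consequences.

- Take $u=1$ and $a_1,\dots,a_d\in T(C)$. By (4), the value $s\big(\prod_i\varphi^{n_i}(a_i)\big)$ is unchanged when one exponent goes up by $1$ and another goes down by $1$. So it equals $s\big(\prod_ia_i\big)$ whenever $\sum n_i=0$.
- By (C), every $w\in W(C)$ has the form $\varphi(a)\varphi^{-1}(b)c$. Comparing (4) for $u$ with (4) for $1$ gives $s(uw)=s(w)$ whenever $N(u)=1$.

By Lemma 3(ii), it follows that $s$ is constant on the fibres of $W(C)\to V(C)$, for every $C$.

Now let $S$ be any perfectoid space over $k$, and let $w,w'\in W(S)$ have the same norm. Then $s(w)$ and $s(w')$ are two sections of the finite étale morphism $U\times_VS\to S$. The locus where they differ is open and has no $C$-point for any $C$, so it is empty.

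Thus $s$ has the same composite with the two projections $W\times_VW\rightrightarrows W$. By Proposition 4, $V$ is the coequalizer of these projections. So $s=\bar s\circ N$ for some $\bar s:V\to U$. This $\bar s$ is a section, because $s$ lifts $N$ and $N$ is an epimorphism. ∎

**Proof of the Theorem.** Let $U\to V$ be finite étale. By Proposition 2, $U\times_VW$ is a disjoint union of finitely many copies of $W$, say $r$. By Proposition 5, each copy comes from a section of $U\to V$. Together these sections define a morphism $\coprod_{j=1}^rV\to U$ over $V$. It becomes an isomorphism after pullback along the epimorphism $N$, so it is an isomorphism. ∎
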